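\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\ls}{\log^\sharp}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title[Rays, splittings and stochastic completeness]{On rays, splittings and the optimal integral test for stochastic completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Grigor'yan's integral test for stochastic completeness may be checked on each ray of a graph separately, with the volume replaced by a quantity that depends only on the tail of the ray. Neither local finiteness nor finite distance balls are needed, and the resulting criterion is strictly stronger than the known volume and capacity criteria. It also has a converse: it holds if and only if the graph is stochastically complete after every splitting of its vertices that keeps the metric intrinsic. A uniform version of the criterion is proven for all regular Dirichlet forms without killing.
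\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Grigor'yan \cite{Gri86}, a complete Riemannian manifold is stochastically complete if the volume $V(r)$ of its balls about a fixed point satisfies
\[
\int^\infty\frac{r}{\log V(r)}\,dr=\infty .
\]
Sturm \cite{Stu94} carried this over to strongly local Dirichlet forms. On graphs the test fails for the combinatorial distance, as Wojciechowski \cite{Woj11} showed, and one has to use intrinsic metrics \cite{FLW14}. After a first result by Grigor'yan/Huang/Masamune \cite{GHM12}, the full test was obtained under additional assumptions by Folz \cite{Fol14} and Huang \cite{Hua14}. Huang/Keller/Schmidt \cite[Theorem~1.1]{HKS20} then proved it for every intrinsic pseudo metric with finite balls, and they pointed to general jump processes as an open problem.

Two recent papers go further. Gu/Hao/Huang/Sun \cite{GHHS26} replaced the volume of a ball by its capacity, for locally finite graphs with a complete intrinsic path metric. Ding/Huang/Liu/Zhou \cite{DHLZ26} proved this capacity test for regular Dirichlet forms without killing, which covers jump processes. To our knowledge these are the strongest criteria of this type.

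All these tests attach a single number to each radius. So, they break down if at every scale the space is large in some direction, even when every single direction is small at many scales. Moreover, they are sharp only in the sense that the admissible growth cannot be increased. This leaves open which spaces can be recognized as stochastically complete from an intrinsic metric and upper bounds on volume or energy.

In this paper we answer this question for graphs. We introduce a \emph{ray test}, in which Grigor'yan's integral is evaluated along each ray, and show that it implies stochastic completeness on arbitrary graphs. It contains the volume and capacity tests, and it applies to a tree on which these fail for every intrinsic metric. It also yields the exact condition by which the finiteness of balls in \cite{HKS20} can be replaced. Then, we prove a converse. If the ray test fails, one can split each vertex into finitely many pieces so that the metric stays intrinsic, all balls keep their volume, no capacity increases, and the new graph is stochastically incomplete. Finally, we extend the sufficient condition to regular Dirichlet forms, where it contains the theorem of \cite{DHLZ26} after the usual removal of large jumps.

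Several ingredients come from earlier work. We estimate the mass lost by the resolvent, as do \cite{GHHS26,DHLZ26}. The first half of the action \eqref{eq:action} and a pathwise logarithmic lower bound for it appear in \cite[Section~3]{GHHS26}, where the bound is averaged over a flow. Lemma~\ref{lem:action}~(a) is a variant of that bound. Testing paths against a length of finite energy goes back to Fuglede \cite{Fug57} and, for recurrence of graphs, to Yamasaki \cite{Yam77}, see also \cite{LPS23}. Lemma~\ref{lem:duality} is in the spirit of the duality between modulus and measures on paths \cite{ADS15}. The new steps are the reverse estimate in Lemma~\ref{lem:action}~(b), the construction of the splitting, and a cut-off function of Hopf--Lax type which depends on the resolvent itself and needs no discreteness.

\section{Set-up and main results}\label{sec:setup}

Let $X$ be a countable set and regard $m:X\to(0,\infty)$ as a measure. A \emph{graph} over $(X,m)$ is a symmetric function $b:X\times X\to[0,\infty)$ with $b(x,x)=0$ and $\sum_y b(x,y)<\infty$ for all $x$. We write $x\sim y$ if $b(x,y)>0$ and denote the set of these ordered pairs, the \emph{edges}, by $E$. Consider the form
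\[
Q(f)=\frac12\sum_{x,y\in X}b(x,y)(f(x)-f(y))^2
\]
on the closure $D(Q)$ of the finitely supported functions $C_c(X)$ in the norm $\|f\|_Q=(Q(f)+\|f\|_2^2)^{1/2}$. Its generator $L\ge0$ on $\ell^2(X,m)$ acts as
\[
\cL f(x)=\frac1{m(x)}\sum_{y\in X}b(x,y)(f(x)-f(y)),
\]
see \cite{KL12}. The graph is \emph{stochastically complete} if $e^{-tL}1=1$ for all $t>0$ or, equivalently, if $(L+1)^{-1}1=1$. By symmetry, this means that $(L+1)^{-1}$ preserves the $\ell^1$ norm of nonnegative functions.

A \emph{length function} is a map $E\to[0,\infty)$, which need not be symmetric. We say that $\rho$ is \emph{adapted}, respectively that $\sigma$ has \emph{finite energy}, if
\[
\sum_{y\sim x}b(x,y)\rho(x,y)^2\le m(x)\ \text{ for all }x,
\qquad\text{respectively}\qquad
\sum_{e\in E}b(e)\sigma(e)^2<\infty .
\]
A pseudo metric $d$ is \emph{intrinsic} if its restriction to $E$ is adapted. Its closed balls about a fixed vertex $o$ are denoted by $B_r$.

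A \emph{chain} is a finite or infinite sequence $\gamma=(x_0,x_1,\ldots)$ in $X$. It is a \emph{path} if $x_n\sim x_{n+1}$ for all $n$. A \emph{ray} is an infinite path of distinct vertices. Given $\rho$, $\sigma$ and a path $\gamma$, we write
\[
\rho_n=\rho(x_n,x_{n+1}),\qquad \sigma_n=\sigma(x_n,x_{n+1}),\qquad r_n=\rho_0+\dots+\rho_{n-1}.
\]
The part of the volume will be played by
\[
V_\gamma(r)=\Big(\sum_{n:\ r_{n+1}>r}\sigma_n\Big)^{-1}\in[0,\infty].
\]
This is the reciprocal of the $\sigma$-length that remains after travelling the $\rho$-length $r$ along $\gamma$. With $\ls=\max\{\log,1\}$ and $r/\infty=0$, we put
\begin{equation}\label{eq:I}
I(\gamma)=\sum_n\sigma_n+\sum_n\rho_n^2+\int_0^\infty\frac{r}{\ls V_\gamma(r)}\,dr .
\end{equation}
Two properties of $I$ are used throughout. It does not increase if entries of the sequence of pairs $(\rho_n,\sigma_n)$ are decreased or if pairs are deleted. By monotone convergence, $I(\gamma)$ is the supremum of $I$ over the finite initial segments of $\gamma$.

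\begin{definition}
A length function $\rho$ \emph{passes the ray test} if there is a length function $\sigma$ of finite energy such that
\begin{equation}\label{RT}
I(\gamma)=\infty\quad\text{for every ray }\gamma. \tag{RT}
\end{equation}
\end{definition}

\begin{theorem}[Ray test]\label{thm:main}
Let $b$ be a graph over $(X,m)$. If some adapted length function passes the ray test, then the graph is stochastically complete.
\end{theorem}

\begin{remark}
Each term of \eqref{eq:I} corresponds to a classical criterion. Divergence of the first on all rays is Yamasaki's condition for recurrence. For $\rho(x,y)^2=m(x)/\sum_z b(x,z)$, the second is the sum of the mean holding times. The third is Grigor'yan's integral. In \eqref{RT} different rays may rely on different terms, and their integrals may diverge due to different ranges of $r$.
\end{remark}

A set of rays is called \emph{null} if there is a length function of finite energy that gives infinite length to all of them. The following consequence removes the finiteness of balls from \cite[Theorem~1.1]{HKS20}. For related results on incomplete manifolds see \cite{GM13}.

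\begin{corollary}\label{cor:volume}
Let $b$ be a graph over $(X,m)$ and let $d$ be any intrinsic pseudo metric with
\[
\int_1^\infty\frac{r}{\ls m(B_r)}\,dr=\infty .
\]
Then, the graph is stochastically complete if and only if the set of rays of finite $d$-length is null.
\end{corollary}

If the balls are finite, there are no rays of finite length, and we recover the theorem of \cite{HKS20}.

To state the converse of Theorem~\ref{thm:main}, we need the operation that is inverse to merging finite sets of vertices.

\begin{definition}[Splitting]
A graph $b'$ over $(X',m')$ is a \emph{splitting} of $b$ over $(X,m)$ if there is a map $\pi:X'\to X$ with finite fibers such that, for all $x,y\in X$,
\[
m(x)=m'(\pi^{-1}(x)),\qquad b(x,y)=\sum_{x'\in\pi^{-1}(x)}\ \sum_{y'\in\pi^{-1}(y)}b'(x',y').
\]
We call it a \emph{$\rho$-splitting} if $\rho'(x',y')=\rho(\pi x',\pi y')$ is adapted for $b'$ over $(X',m')$.
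\end{definition}

\begin{theorem}[Characterization]\label{thm:converse}
Let $b$ be a graph over $(X,m)$ and let $\rho$ be an adapted length function which is symmetric and strictly positive. The following are equivalent.
\begin{itemize}
\item[(i)] The length function $\rho$ passes the ray test.
\item[(ii)] Every $\rho$-splitting is stochastically complete.
\end{itemize}
If $b$ is connected, it suffices to consider connected splittings in {\rm(ii)}.
\end{theorem}

\begin{remark}
Suppose that $\rho$ is an intrinsic metric. On a $\rho$-splitting it induces an intrinsic pseudo metric whose balls are the sets $\pi^{-1}(B_r)$. These have measure $m(B_r)$, and they are finite whenever $B_r$ is. Since $f\circ\pi$ and $f$ have the same energy, their capacities are at most those of $B_r$. So, the volume and capacity tests are inherited by $\rho$-splittings. By the theorem, \emph{every} sufficient condition for stochastic completeness that is inherited in this way implies the ray test.
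\end{remark}

We turn to Dirichlet forms, for which we refer to \cite{FOT11}. Let $X$ be a locally compact separable metric space with a Radon measure $m$ of full support. Let $\cE$ be a regular Dirichlet form on $L^2(X,m)$ with generator $L\ge0$ and semigroup $T_t=e^{-tL}$. Denote by $J_t$ the symmetric measure on $X\times X$ with
\[
\iint u(x)v(y)\,dJ_t=\frac1t\langle u,T_tv\rangle,\qquad u,v\in L^2(X,m).
\]
An \emph{exhaustion} is a sequence of Borel sets $K_n$ with union $X$ such that there are $u_n\in D(\cE)$ with $1_{K_n}\le u_n\le1_{K_{n+1}}$. Given an exhaustion, let $\mathcal U$ consist of all $u\in D(\cE)$ with $0\le u\le 1_{K_n}$ for some $n$. For a Borel function $\rho:X\times X\to[0,\infty]$ and $u\in\mathcal U$, put
\[
\Gamma_\rho(u)=\sup_{N\ge1}\ \limsup_{t\to0}\iint u(x)\,(\rho(x,y)^2\wedge N)\,dJ_t .
\]
We call $\rho$ \emph{adapted} if $\Gamma_\rho(u)\le\int u\,dm$ for all $u\in\mathcal U$, and we say that $\sigma$ has \emph{finite energy} if $\Gamma_\sigma$ is bounded on $\mathcal U$. Formula \eqref{eq:I} now defines $I$ on all chains, with $I=\infty$ if some step has infinite length.

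\begin{theorem}[Dirichlet forms]\label{thm:forms}
Let $\cE$ be a regular Dirichlet form without killing part, let $(K_n)$ be an exhaustion, let $\rho$ be adapted and let $\sigma$ have finite energy. If, for every $k$,
\begin{equation}\label{UT}
\lim_{n\to\infty}\ \inf\{I(\gamma)\mid\gamma\text{ is a finite chain from }K_k\text{ to }X\setminus K_n\}=\infty, \tag{UT}
\end{equation}
then $T_t1=1$ for all $t>0$.
\end{theorem}

Proposition~\ref{prop:capacity} shows that the capacity test implies \eqref{UT}.

\section{The action of a chain and stochastic completeness}\label{sec:action}

In this section we compare $I$ with an action that is additive along chains. Minimizing the action yields the cut-off function from which Theorems~\ref{thm:main} and~\ref{thm:forms} follow.

The first two lemmas hold for all Borel functions $\rho,\sigma:X\times X\to[0,\infty]$ on a locally compact separable metric space. On a graph we extend length functions by $0$ on the diagonal and by $\infty$ on all other pairs outside of $E$. A chain with $I<\infty$ is then a path, once immediate repetitions are removed.

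A \emph{potential} on a chain $\gamma=(x_n)$ is a sequence $1\ge a_0>a_1>\dots\ge0$ with one entry for each point. The \emph{action} is
\begin{equation}\label{eq:action}
A(\gamma,a)=\sum_n\frac{a_n\rho_n^2+\sigma_n^2}{a_n-a_{n+1}} .
\end{equation}

\begin{lemma}[Main estimate]\label{lem:action}
{\rm(a)} If $\gamma$ is a finite chain and $A(\gamma,a)\le N$ for some potential $a$ and some $N\ge1$, then $I(\gamma)\le14N^2$.

{\rm(b)} If $\gamma$ is an infinite chain with $I(\gamma)<\infty$ and $\sigma_n>0$ for all $n$, then there is a potential with $a_0=1$ and $A(\gamma,a)<\infty$.
\end{lemma}

\begin{proof}
Let $t_n=\sum_{i\ge n}\sigma_i$. We have $V_\gamma=1/t_n$ on $[r_n,r_{n+1})$, and $V_\gamma(r)=\infty$ for $r\ge\sup_nr_n$. Hence,
\begin{equation}\label{eq:sum}
\int_0^\infty\frac{r}{\ls V_\gamma(r)}\,dr=\sum_n\frac{r_{n+1}^2-r_n^2}{2F_n},\qquad F_n=\ls(1/t_n).
\end{equation}

(a) Put $\delta_n=1-a_{n+1}/a_n\in(0,1]$ and $H_n=1+\delta_0+\dots+\delta_{n-1}$. Then,
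\[
\sum_n\rho_n^2\le\sum_n\frac{\rho_n^2}{\delta_n}\le N\qquad\text{and}\qquad a_n\le e^{1-H_n}.
\]
The Cauchy--Schwarz inequality gives $t_n^2\le N\sum_{i\ge n}(a_i-a_{i+1})\le Na_n$. Therefore, $t_0\le N$ and
\[
H_n\le1+\log N+2\log(1/t_n)\le(3+\log N)F_n .
\]
Let $R$ be the continuous function on $[0,\infty)$ with $R(H_n)=r_n$ which is affine between these points and constant before the first and after the last. It vanishes on $[0,1]$ and satisfies $\int_0^\infty R'(s)^2ds\le N$. Using $H_{n+1}\le2H_n$ and Hardy's inequality $\int_0^\infty R^2s^{-2}ds\le4\int_0^\infty R'^2ds$, we find
\[
\sum_n\frac{r_{n+1}^2-r_n^2}{2H_n}\le2\int_0^\infty\frac{R(s)R'(s)}{s}\,ds\le4N .
\]
Together with \eqref{eq:sum}, this gives $I(\gamma)\le2N+4N(3+\log N)\le14N^2$.

(b) Here $t_n>0$ decreases to $0$. So, the sets $Z_k=\{n\mid2^k\le F_n<2^{k+1}\}$, $k\ge0$, are finite intervals which partition $\N_0$. Put $L_k=\sum_{n\in Z_k}\rho_n$. Since $L_k^2\le\sum_{n\in Z_k}(r_{n+1}^2-r_n^2)$, formula \eqref{eq:sum} yields $\sum_k2^{-k}L_k^2<\infty$. For $n\in Z_k$, let
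\[
\Delta_n=2^{k-1}\frac{\rho_n}{L_k}+\frac{\sigma_n}{\sqrt{t_n}}>0,
\]
where the first term is omitted if $L_k=0$. Set $a_n=\exp(-\Delta_0-\dots-\Delta_{n-1})$.

From $\sigma_n=t_n-t_{n+1}$ we get $\sum_n\sigma_n/\sqrt{t_n}\le2\sqrt{t_0}$. Thus, for $n\in Z_k$,
\[
\log(1/a_n)\le2^k+2\sqrt{t_0}\le F_n+2\sqrt{t_0},
\]
and so $1/a_n\le C/t_n$ with $C$ independent of $n$. As $a_n/(a_n-a_{n+1})\le1+1/\Delta_n$ and $\sigma_n\le t_n$, we conclude
\begin{align*}
A(\gamma,a)&\le\sum_n\Big(1+\frac1{\Delta_n}\Big)\Big(\rho_n^2+\frac{C\sigma_n^2}{t_n}\Big)\\
&\le\sum_n\rho_n^2+\sum_k2^{1-k}L_k^2+C\sum_n\Big(\sigma_n+\frac{\sigma_n}{\sqrt{t_n}}\Big)<\infty.\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Cut-off function]\label{lem:cutoff}
Let $K\subseteq K'\subseteq X$ be Borel sets and let $N\ge1$. Assume $I(\gamma)>14N^2$ for every finite chain from $K$ to $X\setminus K'$. Then, for every Borel function $g:X\to[0,1]$, there is a universally measurable function $\psi$ with $N1_K\le\psi\le N1_{K'}$ such that
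\begin{equation}\label{eq:cutoff}
\begin{split}
&(g(x)-g(y))(\psi(x)-\psi(y))\\
&\qquad\le1_{K'}(x)\Big(g(x)\,(\rho(x,y)^2\wedge N)+\sigma(x,y)^2\wedge N\Big)
\end{split}
\end{equation}
whenever $g(x)>g(y)$.
\end{lemma}

\begin{proof}
Let $\Psi(x)$ be the infimum of $A(\gamma,a)$ over all finite chains from $x$ to $X\setminus K'$ and all potentials with $a_0\le g(x)$. Here $\inf\emptyset=\infty$, and a chain consisting of one point has action $0$. Put $\psi=\Psi\wedge N$. Each set $\{\Psi<c\}$ is a countable union of projections of Borel sets. So, it is analytic and hence universally measurable. Clearly, $\psi=0$ outside of $K'$, and $\psi=N$ on $K$ by Lemma~\ref{lem:action}~(a).

Let $g(x)>g(y)$ and let $(\gamma,a)$ be admissible for $y$. Putting $x$ in front of $\gamma$ and $g(x)$ in front of $a$, we obtain an admissible pair for $x$. Since $g(x)-a_0\ge g(x)-g(y)$, this shows
\[
\Psi(x)\le\Psi(y)+\frac{g(x)\rho(x,y)^2+\sigma(x,y)^2}{g(x)-g(y)},
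\]
and the same inequality holds for $\psi$. Moreover, the left hand side of \eqref{eq:cutoff} is at most $Ng(x)1_{K'}(x)$. This allows us to insert the two truncations and the indicator function.
\end{proof}

On graphs, compactness turns \eqref{RT} into a uniform statement. Since the rows of $b$ are summable, for each $x$ there is a function $w_x:X\to[1,\infty)$ with finite sublevel sets and $\sum_yb(x,y)w_x(y)^2<\infty$. With sufficiently small $\eps_x>0$, the length function $\sigma_*(x,y)=\eps_xw_x(y)$ is strictly positive, has finite energy and satisfies
\begin{equation}\label{eq:proper}
\sharp\{y\sim x\mid\sigma_*(x,y)\le M\}<\infty,\qquad x\in X,\ M>0 .
\end{equation}
We fix $\sigma_*$ for the rest of the paper.

\begin{lemma}\label{lem:koenig}
If $\rho$ passes the ray test, then $\sigma$ can be chosen such that, for all $o\in X$ and $M>0$, only finitely many vertices can be reached from $o$ by a finite path with $I\le M$.
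\end{lemma}

\begin{proof}
Replace $\sigma$ by $\sigma+\sigma_*$, which preserves \eqref{RT}. The finite paths of distinct vertices that start in $o$ and satisfy $I\le M$ form a tree under extension. It is finitely branching by \eqref{eq:proper}. An infinite branch would be a ray with $I\le M$, so the tree is finite by K\"onig's lemma. Finally, erasing the loops of a finite path keeps its end points and does not increase $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\sigma$ as in Lemma~\ref{lem:koenig}. Fix $o\in X$ and let $g=(L+1)^{-1}1_{\{o\}}$, so that $0\le g\le1$ and $\|g\|_1\le m(o)$. For every $N\ge1$, Lemma~\ref{lem:cutoff} applies with $K=\{o\}$ and some finite set $K'$. The resulting function $\psi\in C_c(X)$ satisfies
\begin{align*}
N\big(m(o)-\|g\|_1\big)&\le\langle1_{\{o\}}-g,\psi\rangle=Q(g,\psi)\\
&=\sum_{g(x)>g(y)}b(x,y)(g(x)-g(y))(\psi(x)-\psi(y))\\
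&\le\|g\|_1+\sum_{e\in E}b(e)\sigma(e)^2,
\end{align*}
where the last step uses \eqref{eq:cutoff} and that $\rho$ is adapted. Letting $N\to\infty$, we obtain $\|g\|_1=m(o)$. By symmetry, this says $((L+1)^{-1}1)(o)=1$.
\end{proof}

For a general Dirichlet form, $\psi$ need not belong to the form domain. We avoid this problem by working with the bounded forms
\begin{equation}\label{eq:Et}
\begin{split}
\cE_t(u,v)=\frac1t\langle u-T_tu,v\rangle
&=\frac12\iint(u(x)-u(y))(v(x)-v(y))\,dJ_t\\
&\quad+\frac1t\int uv\,(1-T_t1)\,dm
\end{split}
\end{equation}
on $L^2(X,m)$. Two standard facts are needed. For $u\in D(\cE)$, the numbers $\cE_t(u,u)$ increase to $\cE(u,u)$ as $t\to0$, see \cite[Section~1.3]{FOT11}. If there is no killing part, then also $t^{-1}\int u^2(1-T_t1)\,dm\to0$, see \cite[Section~4.5]{FOT11}.

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Fix $k$ and note that $m(K_k)\le\|u_k\|_2^2<\infty$. Let $g$ be a Borel version of $(L+1)^{-1}1_{K_k}$ with values in $[0,1]$. Then, $\|g\|_1\le m(K_k)$. By \eqref{UT}, for every $N\ge1$ there is $n\ge k$ such that Lemma~\ref{lem:cutoff} applies with $K=K_k$ and $K'=K_n$. The function $\psi$ belongs to $L^2(X,m)$. The marginals of $J_t$ are bounded by $m/t$, so \eqref{eq:cutoff} holds $J_t$-almost everywhere on $\{g(x)>g(y)\}$ for a Borel version of $\psi$. By \eqref{eq:Et} and the symmetry of $J_t$,
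\begin{align*}
\cE_t(g,\psi)\le{}&\iint(gu_n)(x)\,(\rho^2\wedge N)\,dJ_t+\iint u_n(x)\,(\sigma^2\wedge N)\,dJ_t\\
&+\frac Nt\int u_n^2\,(1-T_t1)\,dm .
\end{align*}
As $g\in D(L)$, the left hand side tends to $\langle1_{K_k}-g,\psi\rangle$ for $t\to0$. The bounded functions in $D(\cE)$ form an algebra, so both $u_n$ and $gu_n$ belong to $\mathcal U$. Hence,
\[
N\big(m(K_k)-\|g\|_1\big)\le\|g\|_1+\sup_{u\in\mathcal U}\Gamma_\sigma(u).
\]
Letting $N\to\infty$ gives $\int_{K_k}(L+1)^{-1}1\,dm=\|g\|_1=m(K_k)$. Since $k$ was arbitrary, $(L+1)^{-1}1=1$.
\end{proof}

\begin{remark}
On a graph exhausted by finite sets, the two notions of adaptedness agree, and so do those of finite energy. Indeed, $J_t(x,y)\to b(x,y)$ for $y\ne x$, and $\sum_{y\ne x}J_t(x,y)\le Q(1_{\{x\}})=\sum_yb(x,y)$. So, the convergence takes place in $\ell^1(X\setminus\{x\})$, and $\Gamma_\rho(u)=\sum_{x\sim y}u(x)b(x,y)\rho(x,y)^2$. In view of Lemma~\ref{lem:koenig}, Theorem~\ref{thm:forms} therefore contains Theorem~\ref{thm:main}.
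\end{remark}

\section{Splittings}\label{sec:splittings}

In this section we prove Theorem~\ref{thm:converse}. When the ray test fails, we first find a probability measure on rays with potentials which, on average, uses no more than a multiple of the weight of each edge. From this measure we build a tree that can be split off the graph.

For $o\in X$ and $M\in\N$, let $W_{o,M}$ be the set of pairs $w=(\gamma,a)$ of a ray starting in $o$ and a sequence $1=a_0\ge a_1\ge\dots\ge0$ such that
\begin{equation}\label{eq:W}
\sum_n\sigma_*(x_n,x_{n+1})\le M\qquad\text{and}\qquad\sum_na_n\rho_n^2\kappa_n\le M .
\end{equation}
Here $\kappa_n=1/(a_n-a_{n+1})\in[1,\infty]$ and $0\cdot\infty=0$. For $e\in E$, let $c_e(w)=\kappa_n$ if $e=(x_n,x_{n+1})$, and let $c_e(w)=0$ if $\gamma$ does not use $e$.

The functions $c_e$ and both sums in \eqref{eq:W} are lower semicontinuous in the product topology. By \eqref{eq:proper}, each $x_n$ ranges over a finite set. Hence, $W_{o,M}$ is compact and metrizable.

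\begin{lemma}[Duality]\label{lem:duality}
If $\rho$ does not pass the ray test, then there are $o\in X$, $M\in\N$, $C>0$ and a Borel probability measure $P$ on $W_{o,M}$ with
\begin{equation}\label{eq:load}
\int c_e\,dP\le Cb(e),\qquad e\in E .
\end{equation}
\end{lemma}

\begin{proof}
We assume that no such measure exists and verify \eqref{RT}. Fix $C>0$ and $o,M$ such that $W=W_{o,M}$ is not empty. Each $c_e$ is an increasing limit of nonnegative continuous functions, and the probability measures on $W$ form a weakly compact set. So, there are finitely many edges $e_1,\ldots,e_l$ and continuous functions $0\le\ph_i\le c_{e_i}$ such that the compact convex set
\[
\Big\{\Big(\frac1{b(e_i)}\int\ph_i\,dP\Big)_{i\le l}\ \Big|\ P\text{ is a probability measure on }W\Big\}
\]
does not meet $(-\infty,C]^l$. Separating these two sets and inserting point masses, we find $p_i\ge0$ with $\sum_ip_i=1$ and $\sum_ip_i\ph_i/b(e_i)>C$ on $W$. Thus, $\lambda_C(e)=b(e)^{-1}\sum_{i:\,e_i=e}p_i$ satisfies
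\[
\sum_eb(e)\lambda_C(e)=1\qquad\text{and}\qquad\sum_e\lambda_C(e)c_e>C\ \text{ on }W .
\]
For $\lambda_{o,M}=\sum_{j\ge1}2^{-j}\lambda_{4^j}$ we get $\sum_eb(e)\lambda_{o,M}(e)=1$ and $\sum_e\lambda_{o,M}(e)c_e=\infty$ on $W_{o,M}$. If $W_{o,M}$ is empty, we put $\lambda_{o,M}=0$.

Choose summable numbers $\eps_{o,M}>0$ and define a length function of finite energy by
\[
\sigma^2=\sigma_*^2+\sum_{o,M}\eps_{o,M}\lambda_{o,M}.
\]
Suppose that $I(\gamma)<\infty$ for some ray. Lemma~\ref{lem:action}~(b) provides a potential with $a_0=1$ and $A(\gamma,a)<\infty$. Then, $(\gamma,a)\in W_{x_0,M}$ for large $M$, and so $\sum_n\sigma_n^2\kappa_n=\infty$. This contradicts $A(\gamma,a)<\infty$.
\end{proof}

To detect incompleteness, we use a version of the known relation between stochastic completeness and Green's formula, cf.\ \cite{GM13}.

\begin{lemma}\label{lem:green}
On a stochastically complete graph, every bounded $u\ge0$ with $u,\cL u\in\ell^1(X,m)$ satisfies $\sum_x\cL u(x)m(x)\le0$.
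\end{lemma}

\begin{proof}
For $0\le h\in\ell^1(X,m)$, the function $(L+1)^{-1}h$ is the smallest nonnegative solution $v$ of $(\cL+1)v=h$, see \cite{KL12}. With $f=(\cL+1)u$, this gives $u+(L+1)^{-1}f_-\ge(L+1)^{-1}f_+$. Summing over $X$ and using stochastic completeness, we get $\|u\|_1\ge\sum_xf(x)m(x)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
(i) $\Rightarrow$ (ii): Take $\sigma$ from Lemma~\ref{lem:koenig} and pull it back to the splitting. This does not change its energy. Paths in $X'$ project to paths in $X$ with the same value of $I$. Since the fibers are finite, the projection of a ray visits infinitely many vertices and therefore has $I=\infty$. So, $\rho'$ passes the ray test and Theorem~\ref{thm:main} applies.

(ii) $\Rightarrow$ (i): Suppose that $\rho$ does not pass the ray test, and take $o,M,C,P$ from Lemma~\ref{lem:duality}. We construct a stochastically incomplete $\rho$-splitting in four steps.

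\emph{Step 1: The tree.} By \eqref{eq:load}, the sequence $a$ is almost surely strictly decreasing. Let $q_0=1$. For $n\ge1$, let $q_n$ be the first rational number, in a fixed enumeration, that lies in $[(a_n+a_{n+1})/2,a_n]$. Then,
\begin{equation}\label{eq:round}
0<q_n\le a_n\qquad\text{and}\qquad0<\frac1{q_n-q_{n+1}}\le2\kappa_n .
\end{equation}
Call $v=((x_0,q_0),\ldots,(x_n,q_n))$ a \emph{history} of $w$, and put $\pi(v)=x_n$ and $u(v)=q_n$. There are only countably many possible histories. Let $[v]$ be the Borel set of those $w$ which have $v$ as a history.

A ray visits a vertex $x$ at most once, so the sets $[v]$ with $\pi(v)=x$ are pairwise disjoint. Choose $\eta_x>0$ with $\sum_x\eta_x\le1/2$. For each $x$, discard all but finitely many of these sets, in such a way that the discarded ones have total probability at most $\eta_x$. The remaining event $W_0$ has $P(W_0)\ge1/2$. Let
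\[
p(v)=P(W_0\cap[v]),\qquad T=\{v\mid p(v)>0\}.
\]
Write $v\to v'$ if $v'\in T$ extends $v$ by one step. This makes $T$ a tree with root $((o,1))$. The map $\pi:T\to X$ has finite fibers, and
\begin{equation}\label{eq:flow}
p(v)=\sum_{v':\,v\to v'}p(v'),\qquad v\in T .
\end{equation}

\emph{Step 2: The weights.} For $v\to v'$, define
\[
b_T(v,v')=b_T(v',v)=\frac{p(v')}{8C\,(u(v)-u(v'))},
\]
and let $b_T=0$ otherwise. Let $\bar b(x,y)$ be the sum of $b_T(v,v')$ over $\pi(v)=x$ and $\pi(v')=y$. It vanishes unless $x\sim y$. In that case, \eqref{eq:round} and \eqref{eq:load} give
\begin{equation}\label{eq:half}
\bar b(x,y)\le\frac1{4C}\int\big(c_{(x,y)}+c_{(y,x)}\big)\,dP\le\frac12b(x,y).
\end{equation}
Put $m_T(v)=\sum_{v'}b_T(v,v')\rho(\pi v,\pi v')^2$. This is finite by \eqref{eq:half}, and it is positive by \eqref{eq:flow} and since $\rho>0$. By the symmetry of $\rho$, \eqref{eq:round} and \eqref{eq:W},
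\begin{equation}\label{eq:l1}
\begin{split}
\sum_{v\in T}u(v)m_T(v)&\le2\sum_{v\to v'}b_T(v,v')\rho(\pi v,\pi v')^2u(v)\\
&=\frac1{4C}\int_{W_0}\sum_n\frac{q_n\rho_n^2}{q_n-q_{n+1}}\,dP\le\frac M{2C}.
\end{split}
\end{equation}

\emph{Step 3: The splitting.} What is left of the original graph is
\[
b_X=b-\bar b,\qquad m_X(x)=m(x)-\sum_{y\sim x}\bar b(x,y)\rho(x,y)^2 .
\]
By \eqref{eq:half}, we have $b_X\ge b/2$ and $m_X\ge m/2$. Moreover, $\rho$ is adapted for $b_X$ over $(X,m_X)$. Let $X'$ be the disjoint union of $X$ and $T$, with the root of $T$ identified with $o$. Extend all weights by zero and put $b'=b_X+b_T$ and $m'=m_X+m_T$. With $\pi$ extended by the identity on $X$, this is a $\rho$-splitting. It is connected if $b$ is.

\emph{Step 4: Incompleteness.} Extend $u$ by zero to $X\setminus\{o\}$. Then, $0\le u\le1$ and $u\in\ell^1(X',m')$ by \eqref{eq:l1}. Let $\cL'$ be the Laplacian of the splitting. By \eqref{eq:flow}, the edges of $T$ contribute $P(W_0)/(8C)$ to $m'\cL'u$ at $o$ and nothing elsewhere. The edges of $b_X$ contribute $\sum_yb_X(o,y)$ at $o$ and $-b_X(o,y)$ at $y\in X\setminus\{o\}$. Hence, $\cL'u\in\ell^1(X',m')$ and
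\[
\sum_{x'\in X'}\cL'u(x')m'(x')=\frac{P(W_0)}{8C}>0 .
\]
By Lemma~\ref{lem:green}, the splitting is stochastically incomplete.
\end{proof}

\section{Volume growth and capacity}\label{sec:radial}

Here we prove Corollary~\ref{cor:volume} and show that the capacity test is a special case of our results. Both proofs rest on the following observation.

\begin{lemma}\label{lem:dyadic}
Let $v:(0,\infty)\to[0,\infty)$ be increasing with $\int_1^\infty r/\ls v(r)\,dr=\infty$, and put $\eps_j=2^{-j}(1+v(2^j))^{-1/2}$ for $j\ge1$. There are $\beta_j>0$ with $\sum_j\beta_j=\infty$ such that every chain satisfies
\[
I(\gamma)\ge\sum_{j:\ V_\gamma(2^{j-1})\le1/\eps_j}\beta_j .
\]
\end{lemma}

\begin{proof}
Since $V_\gamma$ is increasing, integration over $[2^{j-2},2^{j-1}]$ gives the estimate with $\beta_j=\frac3{32}4^j/\ls(1/\eps_j)$. Let $f_j=\ls v(2^j)$. By assumption, $\sum_j4^j/f_j=\infty$. From $\ls(1/\eps_j)\le j+f_j$ we get $\beta_j\ge\frac3{64}\min\{1,4^j/f_j\}$, so $\sum_j\beta_j=\infty$.
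\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
The divergence of the integral forces $v(r)=m(B_r)$ to be finite for all $r$.

Assume first that $\tilde\sigma$ has finite energy and gives infinite length to all rays of finite $d$-length. Let $\rho=d$ and, with $\eps_j$ as in Lemma~\ref{lem:dyadic},
\[
\sigma(x,y)^2=\tilde\sigma(x,y)^2+\sum_{j\ge1}\eps_j^2\,1_{B_{2^j}}(x)\,d(x,y)^2 .
\]
As $d$ is intrinsic, the $j$-th summand contributes at most $4^{-j}$ to the energy. Rays of finite $d$-length have $I=\infty$ because of $\tilde\sigma$. Let $\gamma$ be a ray of infinite $d$-length and let $2^{j-1}\ge d(o,x_0)+1$. The steps with $r_{n+1}>2^{j-1}$ and $r_n<2^{j-1}+1$ start in $B_{2^j}$ and have total $d$-length at least $1$. So, $V_\gamma(2^{j-1})\le1/\eps_j$, and Lemma~\ref{lem:dyadic} gives $I(\gamma)=\infty$. Now, Theorem~\ref{thm:main} applies.

Conversely, let the graph be stochastically complete. Then, $D(Q)$ contains every $f\in\ell^2(X,m)$ with $Q(f)<\infty$, see \cite{HKLW12}. For $R\in\N$, this applies to $f=(R+1-d(o,\cdot))_+\wedge1$, since $Q(f)$ and $\|f\|_2^2$ are both at most $m(B_{R+1})$. Choose $\ph_j\in C_c(X)$ such that $h_j=f-\ph_j$ satisfies $\|h_j\|_Q\le2^{-j}$. The length function
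\[
\sigma_R(x,y)=\sum_j|h_j(x)-h_j(y)|
\]
has finite energy. Along a ray in $B_R$, each $h_j$ is eventually equal to $1$, whereas $h_j(x_0)\to0$ as $j\to\infty$. So, the ray has infinite $\sigma_R$-length. Every ray of finite $d$-length lies in some $B_R$. Hence, a sum of the $\sigma_R$ with sufficiently small positive coefficients shows that these rays form a null set.
\end{proof}

Now let $\cE$ be a regular Dirichlet form, and let $\xi:X\to[0,\infty)$ be continuous. Assume that, for every $R>0$, the function $f_R=(R-\xi)_+$ belongs to $D(\cE)$ and has energy measure at most $m$, that is,
\begin{equation}\label{eq:radial}
2\cE(uf_R,f_R)-\cE(u,f_R^2)\le\int u\,dm,\qquad0\le u\in D(\cE)\cap L^\infty(X,m).
\end{equation}
The sets $K_n=\{\xi<n\}$ form an exhaustion, with $u_n=f_{n+1}\wedge1$. Put
\[
\capa(r)=\inf\{\cE(e,e)\mid e\in D(\cE),\ e\ge1\text{ a.e. on }\{\xi<r\}\}<\infty .
\]

\begin{proposition}\label{prop:capacity}
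In this situation, $\rho(x,y)=|\xi(x)-\xi(y)|$ is adapted. If
\begin{equation}\label{eq:captest}
\int_1^\infty\frac{r}{\ls\capa(r)}\,dr=\infty,
\end{equation}
then \eqref{UT} holds for some $\sigma$ of finite energy.
\end{proposition}

\begin{proof}
Let $u\in\mathcal U$ vanish outside of $K_n$ and let $R\ge n+\sqrt N$. For $x\in K_n$ and all $y$, we have $\rho(x,y)^2\wedge N\le(f_R(x)-f_R(y))^2$. Expanding \eqref{eq:Et} shows
\[
\iint u(x)(f_R(x)-f_R(y))^2\,dJ_t\le2\cE_t(uf_R,f_R)-\cE_t(u,f_R^2).
\]
Letting $t\to0$ and using \eqref{eq:radial}, we see that $\rho$ is adapted.

In the definition of $\capa(n)$ it suffices to use functions that vanish outside of some $K_l$. Indeed, an admissible $e\ge0$ equals $e\wedge u_n+(e-u_n)_+$. By regularity, the second summand can be approximated in the form norm by nonnegative functions of compact support.

Let $\eps_j$ be as in Lemma~\ref{lem:dyadic} for $v=\capa$. Choose Borel functions $e_j\in D(\cE)$ with $e_j\ge1$ on $K_{2^j}$, with $e_j=0$ outside of some $K_{l_j}$, and with $\cE(e_j,e_j)\le1+\capa(2^j)$. Put
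\[
\sigma(x,y)^2=\sum_{j\ge1}\eps_j^2\,(e_j(x)-e_j(y))^2 .
\]
Then, $\iint\sigma^2dJ_t\le2\sum_j4^{-j}$ for all $t$, so $\sigma$ has finite energy.

Let $\gamma$ be a finite chain from $K_k$ to $X\setminus K_n$, and let $j$ satisfy $2^{j-1}\ge k$ and $l_j\le n$. If $i$ is the last index with $r_i\le2^{j-1}$, then $x_i\in K_{2^j}$. Thus, $e_j$ drops by at least $1$ between $x_i$ and the end of $\gamma$, and $V_\gamma(2^{j-1})\le1/\eps_j$. By Lemma~\ref{lem:dyadic}, $I(\gamma)$ is at least the sum of the $\beta_j$ over these $j$. This sum tends to infinity with $n$.
\end{proof}

\begin{remark}
On a graph with an intrinsic pseudo metric $d$ with finite balls, take $\xi=d(o,\cdot)$. Since rays leave every ball, the same $\sigma$ shows that \eqref{eq:captest} implies the ray test for $d$. This recovers \cite[Theorem~1.1]{GHHS26}.

In \cite{DHLZ26}, jumps with $|\xi(x)-\xi(y)|>1$ are only required to have a bounded rate. Their removal does not affect stochastic completeness \cite[Proposition~4.1]{DHLZ26} and does not increase capacities. Afterwards, a constant multiple of $\xi$ satisfies \eqref{eq:radial}. In this way, Theorem~\ref{thm:forms} recovers \cite[Theorems~1.1 and~4.2]{DHLZ26}.
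\end{remark}

\section{Examples and sharpness}\label{sec:examples}

We first construct a tree to which Theorem~\ref{thm:main} applies, although the criteria of \cite{HKS20,GHHS26,DHLZ26} fail for every choice of the metric or radial function.

Let $R_1=4$, $R_{j+1}=R_j^2$ and $\ell_j=R_{j+1}^{-2}$. A \emph{segment of generation $j$} is a finite path of total length $R_{j+1}-R_j$ whose edges all have length $\rho=\ell_j$. It is called \emph{thin} if its edges have weight $e^{R_j^3}/\ell_j$, and \emph{thick} if they have weight $e^{R_{j+1}^3}/\ell_j$. Start at a root $o$ with a thin segment of generation $1$. To the end of each thin segment attach one thin and one thick segment of the next generation. To the end of each thick segment attach only a thin one. Finally, let $m(x)=\sum_yb(x,y)\rho(x,y)^2$, so that $\rho$ is adapted. There are at most $2^j$ segments of generation $j$, and they begin at distance $R_j-4$ from $o$.

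\emph{The ray test holds.} Let $\sigma=e^{-R_j^3}\rho$ on the thin segments of generation $j$, and let $\sigma=0$ on thick segments. The energy of $\sigma$ is at most $\sum_j2^{j+1}R_{j+1}e^{-R_j^3}<\infty$. A ray that runs through a thin segment of generation $j$ has $V_\gamma(r)\le e^{R_j^3}$ for $r\le R_{j+1}-R_j-1$. Hence,
\[
I(\gamma)\ge\frac{(R_j^2-R_j-1)^2}{2R_j^3}.
\]
Every ray runs through infinitely many thin segments, so $I(\gamma)=\infty$ and the tree is stochastically complete. The two sums in \eqref{eq:I} are finite on every ray, so the conclusion rests on the integral alone.

\emph{The volume and capacity tests fail.} Let $\xi:X\to[0,\infty)$ be any function with
\[
\sum_yb(x,y)\big(1\wedge|\xi(x)-\xi(y)|^2\big)\le Mm(x),\qquad x\in X,
\]
for some $M$. This includes $\xi=d(o,\cdot)$ for every intrinsic pseudo metric $d$. Each edge $(x,y)$ of generation $j$ has an end point of measure $2b(x,y)\ell_j^2$. Thus, $|\xi(x)-\xi(y)|\le\sqrt{2M}\,\ell_j<1$ for large $j$. Consequently, there is $C>0$ such that $\xi<CR_j$ at the initial vertices of all segments of generation $j$.

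For large $j$, let $z$ be the initial vertex of a thick segment of generation $j$. Along a ray from $z$ through this segment, the sum of the reciprocal edge weights is at most
\[
R_{j+1}e^{-R_{j+1}^3}+\sum_{i>j}R_{i+1}e^{-R_i^3}\le e^{-R_{j+1}^3/2}.
\]
By the Cauchy--Schwarz inequality, $Q(f)\ge e^{R_{j+1}^3/2}f(z)^2$ for $f\in C_c(X)$, and hence for $f\in D(Q)$. Also, $m(z)\ge\ell_je^{R_{j+1}^3}\ge e^{R_{j+1}^3/2}$. So, for $r\ge CR_j$, both the capacity and the measure of $\{\xi<r\}$ are at least $e^{R_{j+1}^3/2}$. The interval $[CR_j,CR_{j+1}]$ therefore contributes at most $C^2/R_{j+1}$ to either integral, and both integrals converge.

Deleting the finitely many edges with $|\xi(x)-\xi(y)|>1$ does not change this. The argument also applies to the descendants of any given vertex. So, it does not help to remove a finite set and treat the remaining components separately.

\medskip

We close with the limits of our results. The ray test is not necessary for stochastic completeness of the graph itself. It is inherited by subgraphs, while every stochastically incomplete graph is a subgraph of a stochastically complete one \cite[Theorem~3]{KL12}. The same obstruction applies to any criterion that is inherited by subgraphs, which is why Theorem~\ref{thm:converse} refers to a class of graphs. We do not know whether the splittings in that theorem can be replaced by the graphs $b'\le b$ on the same vertex set, with measures for which $\rho$ is adapted. For general Dirichlet forms we have proven only sufficiency.

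\end{document}
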